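# Finiteness of the Effective Action for Acausal Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1-loop effective action of a compact region of an arbitrary smooth spacetime is defined by Wick rotating the metric, so that no Euclidean section is needed. We prove that the determinant has a finite Lorentzian limit, for fields of any mass, spin and twist, whenever the region contains no complete null geodesic. Closed timelike curves, polarised hypersurfaces and compactly generated Cauchy horizons are allowed. The limit is independent of the rotation and depends smoothly on the metric. Apart from a discrete set of masses, the action is finite and the effective Lagrangian converges as a distribution. Exact examples show that a complete null geodesic can make the action diverge.

## 1 Introduction

A spacetime with closed timelike curves (CTCs) has no Cauchy surface, and the usual construction of a quantum field breaks down. Kim and Thorne [1] found that the vacuum polarisation is singular on the polarised hypersurfaces, whose points are joined to themselves by null geodesics. Kay, Radzikowski and Wald [2] proved that the Hadamard condition must fail somewhere on every compactly generated Cauchy horizon.

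Hawking proposed to define the theory by continuation from Euclidean space [3]. Following this proposal, Cassidy [4] obtained the leading part of the 1-loop Lagrangian of a scalar field,

$$
\mathcal L\simeq-\frac1{2\pi^2}\sum_{n\ge1}\frac{m^2}{\sigma_n}\,\Delta_n^{1/2}K_2\big(m\sqrt{\sigma_n}\big). \tag{1}
$$

Here $\sigma_n$ is the squared length of the geodesic loop with winding number $n$, and $\Delta_n$ is its Van Vleck determinant. The expression behaves like $-\sigma_n^{-2}$ at the $n$th polarised hypersurface, and Cassidy concluded that the action diverges to $-\infty$ when CTCs are introduced. The calculation is formal, and it needs a real Euclidean section, which a general spacetime does not have.

One can rotate the metric instead of a coordinate [5]. Kontsevich and Segal [6] treat Lorentzian metrics as boundary points of a domain of complex metrics, and they analyse the limit for analytic globally hyperbolic spacetimes. Witten [7] remarks that spacetimes with CTCs are boundary points as well. Rigorous results on the resolvent and zeta function density of the wave operator are available on asymptotically flat spacetimes [8], but under a non-trapping hypothesis that excludes closed null geodesics. None of these works decides whether a curved acausal spacetime has a finite determinant.

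We show that it does, provided that *no complete null geodesic stays inside the Lorentzian region*. No symmetry, analyticity or causality condition is assumed. The hypothesis holds for every compact region of Misner space and of Grant space, two of the main examples of [4]. Singularities such as those in (1) therefore do not imply a divergent action.

The proof borrows three ideas. Escape functions of degree one were used by Colin de Verdière [9] to obtain boundary values of resolvents. Truncated conjugation is due to Mourre and to Jensen, Mourre and Perry [10]. Weights of variable order are used as by Faure, Roy and Sjöstrand [11]. The new step is to apply truncated conjugation to the renormalised determinant itself.

Section 2 describes the complex metrics and converts the hypothesis into an escape function. Section 3 recalls the zeta function method and proves two operator estimates. The main theorem is proved in section 4 and applied in section 5. Its bearing on chronology protection [12] is discussed in section 6.

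## 2 Complex metrics and imprisoned null geodesics

Let $\Omega$ be a compact subset of a smooth time-oriented spacetime of dimension $d\ge2$, with metric $g$ of signature $(-+\dots+)$. We close off $\Omega$ with a Euclidean cap, as in the no-boundary proposal.

Embed a neighbourhood of $\Omega$ in a closed manifold $M$, for instance by doubling a compact domain. Choose a unit timelike covector field $n$. Choose also a smooth function $\vartheta:M\to[0,\pi/2]$ which vanishes exactly on $\Omega$ and equals $\pi/2$ outside a small neighbourhood of $\Omega$. Put

$$
g_\vartheta=g+(1-e^{-2i\vartheta})\,n\otimes n . \tag{2}
$$

Extend $g_E=g+2n\otimes n$ from that neighbourhood to a Riemannian metric on $M$, and set $g_\vartheta=g_E$ wherever $\vartheta=\pi/2$. If the spacetime is itself closed, one may take $\Omega=M$.

Norms and volumes will refer to $g_E$. The volume element of $g_\vartheta$ is $\rho=ie^{-i\vartheta}$ times that of $g_E$, and

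$$
\rho\,g_\vartheta^{\mu\nu}\xi_\mu\xi_\nu=\sin\vartheta\,|\xi|^2+i\cos\vartheta\,g^{\mu\nu}\xi_\mu\xi_\nu . \tag{3}
$$

We shall need only the sign of the real part. Let $A$ be a second order differential operator on a Hermitian bundle over $M$, with smooth coefficients and scalar principal symbol $a$. Let $\rho$ be a smooth nowhere vanishing function with $0\le\arg\rho\le\pi/2$. The pair $(A,\rho)$ is *admissible* if $p=\rho a$ satisfies $\operatorname{Re}p\ge0$. It is *strict* if $\operatorname{Re}p>0$ for $\xi\ne0$.

The lower order terms are arbitrary. The definition therefore covers curvature couplings, twisted fields, the Feynman gauge vector operator and, if $M$ is spin, the squared Dirac operator of $g_\vartheta$.

A *Wick rotation* is a smooth path $(A_\epsilon,\rho_\epsilon)$, $0\le\epsilon\le1$, of admissible pairs which starts at $(A,\rho)$ and is strict for $\epsilon>0$. One example replaces $\vartheta$ by $\vartheta+\epsilon(\pi/2-\vartheta)$. Another is $A+\epsilon\rho^{-1}\Lambda^2$, where $\Lambda^2=1+\nabla^*\nabla$.

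Write $\ell=\operatorname{Im}p$ and $\Sigma=\{p=0\}\subset T^*M\setminus0$. Our hypothesis is the following.

**(N)** *No integral curve of the Hamiltonian vector field of $\ell$ is defined and lies in $\Sigma$ for all real values of its parameter.*

For (3), $\Sigma$ is the null cone over $\Omega$, and the integral curves in $\Sigma$ are affinely parametrised null geodesics. So (N) says that $\Omega$ contains no null geodesic which is complete in both directions. We use the convention $\{f,h\}=\partial_\xi f\,\partial_xh-\partial_xf\,\partial_\xi h$.

**Lemma 1.** *Condition (N) holds if and only if there is a smooth real function $k$ on $T^*M\setminus0$, homogeneous of degree one, with $\{k,\ell\}>0$ on $\Sigma$.*

*Proof.* Suppose that $k$ exists. Along a suitably oriented integral curve in $\Sigma$ one has $\dot k\ge c|\xi|^2\ge c'k^2$ and $\dot k>0$. No function on the whole real line satisfies these inequalities.

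Conversely, assume (N) and suppose that no $k$ exists. Let $\Phi_s$ be the flow of $V=|\xi|^{-1}\{\,\cdot\,,\ell\}$. It is complete and commutes with dilations, and $|V\ln|\xi||\le C$.

On $\Sigma_1=\Sigma\cap\{|\xi|=1\}$, the functions $Vk$ form a linear space which misses the open cone of positive continuous functions. By the Hahn–Banach theorem, used as in [13], there is a probability measure $\mu$ on $\Sigma_1$ with $\int Vk\,d\mu=0$ for all $k$. Applying this to $k\circ\Phi_s$ gives

$$
\int k\circ\Phi_s\,d\mu=\int k\,d\mu . \tag{4}
$$

By density, (4) holds for every continuous $k$ of degree one. The choice $k=|p|/|\xi|$ shows that $\mu$ is supported in the closed invariant set $\mathcal K$ of covectors whose whole orbits lie in $\Sigma$.

On no orbit in $\mathcal K$ is $|\xi|$ bounded, since the original parameter $\int ds/|\xi|$ would then run over all of $\mathbb R$. By compactness there is a $T$ such that each $\xi\in\mathcal K$ has $|\Phi_s\xi|>2|\xi|$ for some $|s|\le T$. Iterating, $|\Phi_s\xi|>2^j|\xi|$ for some $|s|\le jT$, and hence

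$$
\int_{-jT}^{jT+1}|\Phi_s\xi|\,ds\ge e^{-C}2^j|\xi| .
$$

Integrate against $\mu$ and use (4) with $k=|\xi|$. This gives $2jT+1\ge e^{-C}2^j$ for all $j$, a contradiction. ∎

It follows that (N) is stable under small changes of the pair. It also follows that if $\Omega$ contains no complete null geodesic, then neither does some compact neighbourhood of $\Omega$.

## 3 The Wave Operator

Let $\Psi^j$ denote the classical pseudodifferential operators of order $j$, and let $\|u\|_r=\|\Lambda^ru\|_{L^2}$. Call $Q\in\Psi^2$ *regular* if its principal symbol $q$ is scalar and avoids the closed ray $e^{3\pi i/4}[0,\infty)$. A regular operator is elliptic, with index zero and discrete spectrum. The operator of a strict pair is regular.

For invertible regular $Q$, the powers $Q^{-s}$ are defined by cutting along this ray, and

$$
\ln\det Q=-\partial_s\operatorname{Tr}Q^{-s}\big|_{s=0}.
$$

The cut may be moved slightly to avoid eigenvalues, without changing $\det Q$. We set $\det Q=0$ if $Q$ is not invertible.

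Write $\operatorname{tr}^Q(B)$ for the constant term of $\operatorname{Tr}(BQ^{-s})$ at $s=0$. We use the following standard facts [14]. The determinant, and for invertible $Q$ the trace $\operatorname{tr}^Q(B)$, are smooth along smooth families and holomorphic along holomorphic families. Moreover

$$
\delta\ln\det Q=\operatorname{tr}^Q(\delta Q\,Q^{-1}),\qquad \operatorname{tr}^Q([K,Q]Q^{-1})=0\quad(K\in\Psi^1). \tag{5}
$$

The second identity is cyclicity of the trace for large $\operatorname{Re}s$. If $F$ has finite rank and a smooth kernel, then

$$
\det(Q+F)=\det Q\,\det(1+FQ^{-1}). \tag{6}
$$

Finally, Paycha and Scott [15] prove that

$$
\operatorname{tr}^Q(B)=\int_M\Big(\mathrm{TR}_x(B)-\tfrac12\operatorname{res}_{x,0}(B\ln Q)\Big)dx . \tag{7}
$$

Here $\mathrm{TR}_x$ is the finite part of the $\xi$-integral of the traced symbol, and $\operatorname{res}_{x,0}$ is the integral over $|\xi|=1$ of its component of degree $-d$. Both carry a factor $(2\pi)^{-d}$.

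Our first estimate says that the weighted trace grows at most polynomially as ellipticity is lost.

**Lemma 2.** *Fix $r\ge2$. Let $Q$ and $B$ range over bounded subsets of $\Psi^2$, with $Q$ regular and invertible. Suppose that $0<\delta\le1$ and*

$$
|q|\ge\delta|\xi|^2,\qquad\|Q^{-1}\|_{H^r\to H^{2-r}}\le\delta^{-1}.
$$

*Then $|\operatorname{tr}^Q(BQ^{-1})|\le C\delta^{-N_0}$, where $N_0$ depends only on $d$ and $r$.*

*Proof.* Let $Y=\operatorname{Op}(1/q)$, with the symbol cut off near $\xi=0$, and let $R=1-QY\in\Psi^{-1}$. For an integer $j>2r+d$,

$$
Q^{-1}=Y(1+R+\dots+R^{j-1})+Q^{-1}R^j .
$$

Each seminorm of $Y$ and $R$ is bounded by a constant times a fixed power of $1/\delta$. The components of the symbol of $\ln Q$ are $\ln q$ and polynomials in $1/q$ and the derivatives of the symbol components of $Q$. Formula (7) involves a fixed finite number of these quantities, so it bounds the contribution of the first term.

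The operator $BQ^{-1}R^j$ has order less than $-d$, so its weighted trace is its ordinary trace. This is at most $\|BQ^{-1}\|_{H^r\to H^{-r}}$ times the trace norm of $R^j:H^{-r}\to H^r$. Both are bounded by constants times fixed powers of $1/\delta$. ∎

Now fix an admissible pair $(A_0,\rho_0)$ satisfying (N), and take $k$ from Lemma 1. Choose $c,\eta>0$ so that, on $U=\{|p_0|<\eta|\xi|^2\}$,

$$
\{k,\ell_0\}\ge4c|\xi|^2,\qquad\big|p_0\{k,\rho_0\}/\rho_0\big|\le\tfrac12c|\xi|^2 . \tag{8}
$$

The second estimate gives invertibility uniformly up to the Lorentzian limit.

**Lemma 3.** *There are numbers $r,\mu_0,C$, a finite rank operator $F$ with smooth kernel, and a neighbourhood $\mathcal V$ of $(\rho_0A_0,\rho_0)$ in $\Psi^2\times C^\infty(M)$ with the following property. Let $(Q,\rho)\in\mathcal V$, and let $Q$ have scalar principal symbol $q$ with $\operatorname{Re}q\ge0$ on $U$. Then, for all smooth $u$,*

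$$
\|u\|_{2-r}\le C\|(Q+X)u\|_r , \tag{9}
$$

*both for $X=zF$ with $1\le z\le2$ and for $X=\mu e^{-i\pi/4}\rho$ with $\mu\ge\mu_0$.*

*Proof.* We shall choose a large $\kappa$, a small $h$, a small $\theta\le1$ and finally $\mathcal V$, in that order. Each estimate involves finitely many seminorms, and so holds uniformly on a neighbourhood.

*The weight.* Put $f=k/|\xi|$ and $V=|\xi|^{-1}\{\,\cdot\,,\operatorname{Im}q\}$. By (8), we may assume that

$$
Vk/|\xi|=Vf+f\,V\ln|\xi|\ge3c\quad\text{on }U.
$$

So there is a $b>0$ such that $Vf\ge c$ on $U\cap\{|f|\le2b\}$.

Let $\chi$ be smooth, odd and nondecreasing, with $\chi'>0$ on $[-b,b]$ and $\chi=1$ on $[2b,\infty)$. Let $\psi$ be smooth and positive, with $\psi(f)=|f|$ for $|f|\ge b$. Define

$$
G=\kappa\,\chi(f)\ln\big(h|\xi|\psi(f)\big),
$$

cut off smoothly in $h|\xi|$ near zero. For large $|\xi|$,

$$
\kappa^{-1}VG=\chi'(f)\,(Vf)\ln(h|\xi|\psi)+\chi(f)\,V\ln(|\xi|\psi).
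$$

On $U\cap\{|f|\ge b\}$ the first term is nonnegative. The second equals $|\chi|\,Vk/|k|$, which has a positive lower bound. On $U\cap\{|f|\le b\}$ the first term tends uniformly to $+\infty$ and the second is bounded. Hence

$$
\{G,\operatorname{Im}q\}\ge\kappa c_1|\xi|\quad\text{on }U\text{ for large }|\xi|, \tag{10}
$$

where $c_1>0$ is independent of $\kappa$ and $h$.

Let $E=\operatorname{Op}(e^G)$. We use the calculus of symbols of variable order [11], with $h$ as semiclassical parameter. For small $h$ the operator $E$ is invertible, $E^{\pm1}$ have order at most $\kappa+1$, and $[E,\rho]E^{-1}$ has $L^2$ norm $O(h)$. If $R\in\Psi^2$ has scalar principal symbol $w$, then

$$
ERE^{-1}=R-i\operatorname{Op}(\{G,w\})+(\text{order}<\tfrac12). \tag{11}
$$

*Positivity.* Put $J=1+\theta Q^*\Lambda^{-2}$ and $R=JQ$, so that $w=q+\theta|q|^2/|\xi|^2$. Then $\operatorname{Im}w=\operatorname{Im}q$, and $\operatorname{Re}w\ge0$ on $U$. Off $U$ one has $\operatorname{Re}w\ge\frac12\theta\eta^2|\xi|^2$ once $\mathcal V$ is small, because $\operatorname{Re}p_0\ge0$.

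The sharp Gårding inequality [16] states that an operator of order $j$ with nonnegative symbol has real part bounded below by $-C\|v\|^2_{(j-1)/2}$. For $|\xi|\ge1$, split

$$
\operatorname{Re}w=(1-|\xi|^{-1/2})\operatorname{Re}w+|\xi|^{-1/2}\operatorname{Re}w .
$$

The first part, together with the lower order terms of $R$, contributes at least $-C_0\|v\|_{1/2}^2$ to the real part of (11). The constant $C_0$ is independent of $\kappa,h,\theta$.

Choose $\kappa$ with $\kappa c_1\ge C_0+2$. Then the symbol

$$
|\xi|^{-1/2}\operatorname{Re}w+\{G,\operatorname{Im}q\}-(C_0+2)|\xi|
$$

is nonnegative for large $|\xi|$. On $U$ this follows from (10). Off $U$ the first term grows like $|\xi|^{3/2}$ and the others are $O(|\xi|\ln|\xi|)$. The sharp Gårding inequality in order $3/2$ now gives

$$
\operatorname{Re}\langle EJQE^{-1}v,v\rangle\ge2\|v\|_{1/2}^2-C_1\|v\|_{1/4}^2\ge\|v\|_{1/2}^2-\langle\Pi v,v\rangle . \tag{12}
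$$

Here $\Pi$ is the positive part of $C_1\Lambda^{1/2}-\Lambda$. It has finite rank and a smooth kernel.

*Absorbing $\Pi$.* For small $\theta$, the operator $J_0$ belonging to $Q=\rho_0A_0$ is elliptic and invertible. Set $F=J_0^{-1}E^{-1}\Pi E$. Then

$$
EJ(zF)E^{-1}=z\Pi+zE(J-J_0)FE^{-1},
$$

and the last term has $L^2$ norm at most $\frac12$ if $\mathcal V$ is small.

For the other choice of $X$, note that $\operatorname{Re}(e^{-i\pi/4}\rho_0)>0$. If first $h$ and then $\theta$ are small, the real part of $EJe^{-i\pi/4}\rho E^{-1}$ is at least some $c_2>0$. Take $\mu_0>\|\Pi\|/c_2$.

In either case (12), with $v=Eu$, yields

$$
\tfrac12\|v\|_{1/2}^2\le\operatorname{Re}\langle EJ(Q+X)u,v\rangle .
$$

This implies (9) with $r=\kappa+3$. ∎

## 4 The Effective Action

For a strict pair, the effective action and Lagrangian of a real boson are given by

$$
S=\tfrac12\ln\det(A+m^2),\qquad\int_Mf\mathcal L=-\tfrac12\,\partial_s\operatorname{Tr}\big(f(A+m^2)^{-s}\big)\Big|_{s=0},
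$$

where $f$ is a smooth test function. Complex fields, fermions and ghosts change only the prefactor.

Both quantities depend on the branches chosen for the logarithms of the eigenvalues. We fix the branches by continuation in $m^2$ from far out on the ray $e^{-i\pi/4}\mathbb R_+$, along a path that avoids the zeros of the function in (b) below.

**Theorem.** *Let $(A,\rho)$ be an admissible pair satisfying (N).*

*(a) The limit $D(A)=\lim_{\epsilon\to0}\det A_\epsilon$ exists, is finite, and is the same for every Wick rotation. The function $D$ is smooth along every smooth family of such pairs, up to the boundary of the parameter set.*

*(b) $D(A+m^2)$ is an entire function of $m^2$ and does not vanish identically. Thus $S$ has a finite Lorentzian limit for all $m^2$ outside a discrete set.*

*(c) For these values of $m^2$, the Lagrangian $\mathcal L$ converges as a distribution on $M$.*

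*(d) Let $A=-\nabla^2$ be the scalar operator of the metric (2), possibly twisted by a flat unitary bundle, and let $m^2>0$. If the Klein–Gordon equation of $g$ has no nonzero $H^1$ solution supported in $\Omega$, then $D(A+m^2)\ne0$.*

*Proof of (a).* Fix $(A_0,\rho_0)$ as in section 3, and let $K\in\Psi^1$ have principal symbol $k$. Formally, $e^{\tau K}Ae^{-\tau K}$ is elliptic for small $\tau>0$ and has the same determinant as $A$. For smooth coefficients this operator need not exist, so we truncate its Taylor series.

Let $(A,\rho)$ range over a smooth family of admissible pairs close to $(A_0,\rho_0)$. For $1\le z\le2$ put

$$
B=A+z\rho_0^{-1}F,\qquad B_\tau=\sum_{j=0}^N\frac{\tau^j}{j!}\operatorname{ad}_K^jB, \tag{13}
$$

where $\operatorname{ad}_KB=[K,B]$. Every term belongs to $\Psi^2$ and has scalar principal symbol. The principal symbol of $\rho B_\tau$ is

$$
q=p-i\tau\{k,p\}+i\tau p\,\{k,\rho\}/\rho+O(\tau^2|\xi|^2).
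$$

Since $\operatorname{Re}p\ge0$, (8) gives a $\tau_0>0$ such that

$$
\operatorname{Re}q\ge c\tau|\xi|^2\quad\text{on }U,\qquad0<\tau\le\tau_0 . \tag{14}
$$

Off $U$ the symbol $q$ is close to $p_0$, which has modulus at least $\eta|\xi|^2$ and lies in the closed right half plane. Therefore $B_\tau$ is regular, and its principal symbol has modulus at least $c'\tau|\xi|^2$.

After decreasing $\tau_0$, Lemma 3 applies to $Q=\rho B_\tau-zF$. So $B_\tau$ is injective, hence invertible, and $B_\tau^{-1}:H^r\to H^{2-r}$ is uniformly bounded. By Lemma 2,

$$
W_\tau=\operatorname{tr}^{B_\tau}\big((\operatorname{ad}_K^{N+1}B)\,B_\tau^{-1}\big)=O(\tau^{-N_0}).
$$

The implied constant and $\tau_0$ depend on $N$, but $r$ and $N_0$ do not.

These bounds persist when $B_\tau$ is changed by $\zeta Z$, where $Z$ has scalar principal symbol and lies in a bounded subset of $\Psi^2$, and $\zeta$ is complex with $|\zeta|\le c''\tau$. Cauchy's estimates and the chain rule then show that the $j$th derivatives of $W_\tau$ along the family are $O(\tau^{-N_0-j})$.

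From (13),

$$
\partial_\tau B_\tau=[K,B_\tau]-\frac{\tau^N}{N!}\operatorname{ad}_K^{N+1}B .
$$

If $(A,\rho)$ is strict, then $B_\tau$ is regular and invertible at $\tau=0$ as well. Integrating (5), in which the commutator drops out, we obtain

$$
\det(A+z\rho_0^{-1}F)=\det B_{\tau_0}\,\exp\left(\int_0^{\tau_0}\frac{\tau^N}{N!}\,W_\tau\,d\tau\right). \tag{15}
$$

For $N\ge N_0+j$ the right side is defined, nonzero and of class $C^j$ on the whole family, including its members that are not strict.

By (6), the left side is a polynomial in $z$ of degree at most $\operatorname{rank}F$. Its value at $z=0$ is therefore a fixed linear combination of finitely many values with $z\in[1,2]$. This expresses $\det A$ by a formula which is $C^j$ on the whole family.

Taking the family to be a Wick rotation of $(A_0,\rho_0)$ shows that the limit exists. Two rotations can be treated with the same $N$ and $\tau_0$, and at $\epsilon=0$ the formula involves only $(A_0,\rho_0)$. So the two limits agree.

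For a general family, adjoin the parameter $\epsilon$ through $A+\epsilon\rho^{-1}\Lambda^2$. Then $D$ is given locally by the same formula. Since $j$ is arbitrary, $D$ is smooth.

*Proof of (b).* By (a), the entire functions $\det(A_\epsilon+m^2)$ converge locally uniformly, so their limit is entire.

Let $m^2=\mu e^{-i\pi/4}$ with $\mu\ge\mu_0$. Lemma 3 with $Q=\rho_\epsilon A_\epsilon$ bounds $(A_\epsilon+m^2)^{-1}:H^r\to H^{2-r}$ uniformly for small $\epsilon$. Formula (15), constructed at $A+m^2$, provides a finite rank $F'$ with smooth kernel such that $\det(A_\epsilon+m^2+F')$ has a nonzero limit. By (6),

$$
\frac{\det(A_\epsilon+m^2+F')}{\det(A_\epsilon+m^2)}=\det\big(1+F'(A_\epsilon+m^2)^{-1}\big),
$$

and the right side is bounded. Hence $D(A+m^2)\ne0$. The same $\mu_0$ serves for all nearby admissible pairs.

*Proof of (c).* We express $\mathcal L$ through determinants in two more dimensions. On $M\times(\mathbb R/2\pi\mathbb Z)^2$ consider

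$$
\hat A_\gamma=A+m^2+e^{-i\pi/4}(-i\partial_y+\gamma)^2,\qquad\gamma\in[0,1]^2 .
$$

Since $\operatorname{Re}(e^{-i\pi/4}\rho)>0$, the pair $(\hat A_\gamma,\rho)$ is admissible, and it is strict when $(A,\rho)$ is. On its characteristic set the $y$-momentum vanishes and the Hamiltonian flow is that of $\ell$. So it satisfies (N).

First take $m^2=\mu e^{-i\pi/4}$ with $\mu$ large. By the proof of (b) and compactness, $D(\hat A_\gamma)\neq0$ for all $\gamma$. Lemma 3 also shows that, for small $\epsilon$, no eigenvalue of $A_\epsilon+m^2$ lies on the cut.

For $\epsilon>0$ and large $\operatorname{Re}s$, Fourier expansion in $y$ gives

$$
\begin{aligned}
\int d^2\gamma\,\operatorname{Tr}\big(f\hat A_{\gamma,\epsilon}^{-1-s}\big)
&=\pi\int_0^\infty d\nu\,\operatorname{Tr}\big(f(A_\epsilon+m^2+\nu e^{-i\pi/4})^{-1-s}\big)\\
&=\frac{\pi e^{i\pi/4}}{s}\operatorname{Tr}\big(f(A_\epsilon+m^2)^{-s}\big).
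\end{aligned}
$$

Comparing constant terms at $s=0$ and using (5),

$$
\int_Mf\mathcal L_\epsilon=-\frac{e^{-i\pi/4}}{2\pi}\int d^2\gamma\;\partial_u\ln\det(\hat A_{\gamma,\epsilon}+uf)\Big|_{u=0}. \tag{16}
$$

The right side converges by (a). Other masses are reached by integrating

$$
\partial_{m^2}\int_Mf\mathcal L_\epsilon=\tfrac12\,\partial_u\ln\det(A_\epsilon+m^2+uf)\Big|_{u=0}
$$

along the chosen path, on which the right side converges uniformly. The limit thus exists for every $f$, and it is a distribution by the Banach–Steinhaus theorem.

*Proof of (d).* Take $B=A+m^2+\epsilon\rho^{-1}\Lambda^2$ in (13), with no finite rank term. By (3),

$$
\operatorname{Re}\langle\rho Bu,u\rangle=\int_M\sin\vartheta\,\big(|\nabla u|^2+m^2|u|^2\big)+\epsilon\|u\|_1^2 . \tag{17}
$$

Thus $B$ is invertible for $\epsilon>0$. At $\epsilon=0$, an $H^1$ solution of $Bu=0$ vanishes outside $\Omega$. It then solves the Klein–Gordon equation of $g$, so it is zero by hypothesis.

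At $\epsilon=0$ the real part of the principal symbol of $\rho[K,B]$ is positive on $\Sigma$. Gårding's inequality gives

$$
c\|u\|_1^2\le\operatorname{Re}\langle\rho[K,B]u,u\rangle+C\|\rho Bu\|_{-1}^2+C\|u\|_0^2 .
$$

Since $B$ has no kernel in $H^1$ and the inclusion $H^1\subset L^2$ is compact, the last term may be dropped after changing $c$ and $C$. The resulting inequality persists for small $\epsilon$ and $\tau$, with $B_\tau$ in place of $B$ in the $H^{-1}$ term.

Multiply by $\tau$, add (17) and absorb the terms of order $\tau^2$. This gives

$$
c\tau\|u\|_1^2\le\operatorname{Re}\langle\rho B_\tau u,u\rangle+C\tau\|\rho B_\tau u\|_{-1}^2 .
$$

Hence $\|B_\tau^{-1}\|_{H^{-1}\to H^1}=O(1/\tau)$, which suffices for Lemma 2. So (15) holds with $F=0$, and its right side has a nonzero limit. ∎

By (a), the first variations of $S$ with respect to the potential and the metric also converge whenever $D\neq0$. The matrix elements $\langle\phi^2\rangle$ and $\langle T_{\mu\nu}\rangle$ defined by the cap are therefore distributions throughout the interior of $\Omega$.

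## 5 Examples

**Grant space** [17] is flat space, $ds^2=-du\,dv+dy^2+dz^2$, with the identification $(u,v,y,z)\sim(e^au,e^{-a}v,y+\beta,z)$ and $a,\beta\ne0$. The invariant functions $ue^{-ay/\beta}$, $ve^{ay/\beta}$ and $z$ are bounded on any compact $\Omega$.

The coordinates are linear along a geodesic. For a complete geodesic in $\Omega$ with $\dot y\ne0$, boundedness forces $u=v=0$, so the geodesic is spacelike. If $\dot y=0$, boundedness forces every coordinate to be constant. Hence (N) holds, however many polarised hypersurfaces meet $\Omega$.

**Misner space** is the case $\mathcal F=-t$ of the metric

$$
ds^2=2\,dt\,d\varphi+\mathcal F\,d\varphi^2+dy^2+dz^2,\qquad\varphi\sim\varphi+2\pi . \tag{18}
$$

Its Hamiltonian is $\ell=2\xi_t\xi_\varphi-\mathcal F\xi_t^2+\xi_y^2+\xi_z^2$. Here $\dot\xi_t=-\xi_t^2$, so a complete null geodesic has $\xi_t=0$. Then $\xi_y=\xi_z=0$ and $\dot t=2\xi_\varphi$ is a nonzero constant. Such a geodesic leaves every compact set, so (N) holds for every $\Omega$, including those that cross the horizon $t=0$.

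**A time machine of finite size and duration** is obtained from (18) with $\mathcal F=t^2+y^2+z^2-\lambda$. For $\lambda<0$ the coordinate $t$ has timelike gradient, so no null geodesic is imprisoned. For $\lambda>0$ the $\varphi$-circles with $\mathcal F<0$ are CTCs.

Put $k=t\xi_t+y\xi_y+z\xi_z$. Hamilton's equations and $\ell=0$ give

$$
\dot k=(t^2+y^2+z^2+\lambda)\,\xi_t^2+\xi_y^2+\xi_z^2 .
$$

For $\lambda>0$ this implies $\dot k\ge ck^2$ in $\Omega$. A complete null geodesic in $\Omega$ must then have $k\equiv0$, so $\xi_t=\xi_y=\xi_z=0$, and it escapes as before. Thus (N) holds for every $\lambda\ne0$. It can fail only at the threshold $\lambda=0$, where the circle $t=y=z=0$ is a complete closed null geodesic.

In these three examples the metric is analytic and the surfaces $z=\text{const}$ are noncharacteristic. Holmgren's theorem [16], applied where $z$ is largest on the support, excludes nonzero Klein–Gordon solutions of compact support. By (d), *the scalar action is finite for every $m>0$*, with $\lambda\neq0$ understood in the third example.

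**General Cauchy horizons.** Let $\mathcal S$ be a partial Cauchy surface. Suppose that no generator of $H^+(\mathcal S)$ is both complete and imprisoned in a compact set. A closed generator is incomplete exactly when its tangent returns boosted, which is the generic case in [12].

Let $\Omega_0$ be a compact subset of $\overline{D^+(\mathcal S)}$ disjoint from $\mathcal S$. A complete null geodesic in $\Omega_0$ cannot meet $D^+(\mathcal S)$, since it would then reach $\mathcal S$. It would therefore be a horizon generator, which is excluded. By the remark after Lemma 1, the theorem applies to a compact neighbourhood of $\Omega_0$, extending beyond the horizon.

**The Einstein universe** shows that (N) cannot be dropped. Take a unit three-sphere and identify time with period $2\pi$, so that all null geodesics are closed and complete. The conformally coupled massless scalar has frequencies $n\ge1$ with multiplicity $n^2$. For constant $\vartheta=\epsilon$, its action is the continuation of the thermal one,

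$$
S=\frac\beta{240}+\sum_{n\ge1}n^2\ln(1-e^{-n\beta}),\qquad\beta=2\pi ie^{-i\epsilon}.
$$

Since $\beta-2\pi i=2\pi\epsilon+O(\epsilon^2)$, one finds $S\sim-2\zeta(4)/(2\pi\epsilon)^3=-\pi/(360\epsilon^3)$.

**The threshold** can be examined exactly in two dimensions. Omit $y,z$ from (18), and take $\mathcal F=t^2-\lambda$ and $\Omega=\{|t|\le1\}$. Close this off to a torus, with $n$, $\vartheta$ and the cap independent of $\varphi$ and smooth in $\lambda$.

Consider a massless complex scalar which is periodic in $t$ and acquires a phase $e^{2\pi i\delta}$ around the $\varphi$-circle, where $0<\delta<1$. Write the rotated metric as

$$
g_{\varphi\varphi}(d\varphi+\alpha_+dt)(d\varphi+\alpha_-dt),\qquad\pm\operatorname{Im}\alpha_\pm>0 .
$$

Put $\omega_\pm=\mp i\oint\alpha_\pm dt$ and $B_2=\delta^2-\delta+\frac16$. Polyakov's conformal anomaly and the Ray–Singer determinant of a flat torus [18] give

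$$
S=\ln\det A=-\frac1{24}\oint\frac{(\partial_tg_{\varphi\varphi})^2}{g_{\varphi\varphi}\sqrt{\det g}}\,dt+\sum_\pm\Big[-\tfrac12B_2\,\omega_\pm+\sum_{j\in\mathbb Z}\ln\big(1-e^{-|j+\delta|\omega_\pm}\big)\Big]. \tag{19}
$$

Those results concern Riemannian metrics. To extend them, replace the rotated angle $\vartheta>0$ by $\pi/2-\zeta(\pi/2-\vartheta)$. Both sides of (19) are holomorphic in $\zeta$ near $[0,1]$, and the metric is Riemannian for imaginary $\zeta$.

On $\Omega$, as $\epsilon\to0$, one has $g_{\varphi\varphi}\to\mathcal F+i0$, $\alpha_+\to0$ and $\alpha_-\to2/(\mathcal F+i0)$. It follows that

$$
\omega_+=O(1),\qquad\omega_-=\frac{2\pi i}{\sqrt{-\lambda+i0}}+O(1)\qquad(\lambda\to0).
$$

The cap keeps $\operatorname{Re}\omega_\pm$ bounded away from zero, so the sums over $j$ stay bounded. The anomaly term also stays bounded, because $(\partial_t\mathcal F)^2/\mathcal F=4+4\lambda/\mathcal F$. Therefore

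$$
S=-\frac{\pi B_2}{\sqrt\lambda}+O(1)\quad(\lambda\downarrow0),\qquad S=-\frac{i\pi B_2}{\sqrt{|\lambda|}}+O(1)\quad(\lambda\uparrow0). \tag{20}
$$

The action is finite for small $\lambda$ of either sign. As the threshold is approached from the acausal side, its real part tends to $-\infty$ for weak twisting and to $+\infty$ for $\delta=\frac12$. The finiteness of $\omega_-$ for $\lambda>0$ is analogous to the behaviour of complex rotation numbers of hyperbolic circle maps, studied by Buff and Goncharuk [19].

## 6 Discussion

The theorem is compatible with the pointwise divergences found in [4]. Formally, rotating the metric gives $\sigma_n$ an imaginary part, so that the leading term of (1) is $(\sigma_n+i0)^{-2}$. This is unbounded near a polarised hypersurface, but it has a finite integral across it wherever $d\sigma_n\ne0$. Part (c) establishes the distributional limit for the full Lagrangian, even where geodesics have caustics or polarised hypersurfaces accumulate. What fails is the inference from an unbounded Lagrangian to an infinite action.

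Nor is there a conflict with [2]. Our matrix elements are distributions and need not be bounded at a Cauchy horizon. They depend on the cap, and they need not be expectation values in a positive state.

The consequence for chronology protection is that, on the backgrounds considered here, the 1-loop determinant does not exclude a spacetime merely because it has CTCs. There are open sets of acausal metrics on which $e^{-S}$ is finite, nonzero and smooth. Apart from zeros of $D$, the action can diverge only if a complete null geodesic is imprisoned in the Lorentzian region. In the time machine of section 5 this can happen only at the threshold of causality violation. That is also the regime in which Cassidy and Hawking [20] sought a selection principle.

We have not shown that every imprisoned complete null geodesic produces a divergence. The threshold law (20) has been derived only in two dimensions, and its four dimensional counterpart remains open.
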